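\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Hyp}{\mathbb{H}^{n+1}}
\newcommand{\Sph}{\mathbb{S}^{n}}
\newcommand{\W}{\mathcal{W}}

\begin{document}
\title[Monotonicity of the extreme principal curvatures]{Monotonicity of the extreme principal curvatures along locally constrained flows in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hu, Li and Wei that the flow of Brendle, Guan and Li deforms every closed h-convex hypersurface in hyperbolic space to a geodesic sphere. One pointwise inequality shows that the least principal curvature of the hypersurface never decreases and the greatest never increases. This gives h-convexity and the curvature estimate together. Exponential convergence then follows from the linear Harnack inequality. The same argument proves the second convergence theorem of Hu, Li and Wei, on the flow by shifted principal curvatures.
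\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:1}

Let $\Omega\subset\Hyp$ be a smooth convex body, and let $\kappa=(\kappa_1,\dots,\kappa_n)$ be the principal curvatures of its boundary for the outward unit normal $\nu$. The quermassintegral $W_j(\Omega)$, $0\le j\le n$, measures how many totally geodesic $j$-planes meet $\Omega$. We normalize it as in \cite{ACW}, so that
\begin{equation}\label{eq:var}
\frac{d}{dt}W_j(\Omega_t)=\int_{\partial\Omega_t}\eta E_j(\kappa)\,d\mu_t
\end{equation}
when the boundary moves with velocity $\eta\nu$. Here $E_j=\binom nj^{-1}\sigma_j$, and $\sigma_j$ is the $j$th elementary symmetric polynomial.

\begin{defn}
A closed connected hypersurface of $\Hyp$ is \emph{h-convex} if all its principal curvatures are at least $1$, and \emph{strictly h-convex} if they all exceed $1$.
\end{defn}

Wang and Xia used a flow with a nonlocal term to compare the quermassintegrals in this class.

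\medskip\noindent
{\bf Theorem A} (\cite{WX}). \emph{If $\partial\Omega$ is h-convex, $0\le\ell<j\le n$, and $B$ is a geodesic ball with $W_\ell(B)=W_\ell(\Omega)$, then $W_j(\Omega)\ge W_j(B)$, with equality only for geodesic balls.}
\medskip

A recent preprint of Wei and Zhang \cite{WZ} extends Theorem A to all convex bodies by a variational method. Our subject is a local flow that was designed for these inequalities. Fix an origin $o\in\Hyp$, let $r$ be the distance from $o$, and put
\[
\lambda=\sinh r,\qquad \lambda'=\cosh r,\qquad V=\lambda\partial_r,\qquad u=\langle V,\nu\rangle .
\]
For $1\le m\le n$, Brendle, Guan and Li \cite{BGL} proposed the flow
\begin{equation}\label{eq:BGL}
\frac{\partial}{\partial t}X=\Big(\lambda'\frac{E_{m-1}(\kappa)}{E_m(\kappa)}-u\Big)\nu,\qquad X(\cdot,0)=X_0 .
\end{equation}
They proved convergence for strictly convex initial data when $m=n$, and for star-shaped $m$-convex data under an extra gradient bound. Related flows are treated in \cite{HL} for static convex hypersurfaces, in \cite{PS} in the sphere, and in \cite{KWWW} for curves.

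\subsection{Brendle--Guan--Li's flow}

Write $M_t=X(M,t)=\partial\Omega_t$. We give a new proof of the main theorem of Hu, Li and Wei.

\begin{thm}[\cite{HLW}]\label{thm:main}
Let $X_0:M^n\to\Hyp$, $n\ge2$, be smooth, closed and h-convex. Then \eqref{eq:BGL} has a unique smooth solution on $[0,\infty)$, and $M_t$ is strictly h-convex for $t>0$. As $t\to\infty$, $M_t$ converges exponentially in every $C^j$ norm to the geodesic sphere about $o$ whose radius $r_\infty$ is determined by $W_m(B_{r_\infty})=W_m(\Omega_0)$.
\end{thm}

We do not assume that $o\in\Omega_0$. The proof rests on the following monotonicity, which we have not found in the literature for $n\ge2$. Let $\kappa_{\min}(t)$ and $\kappa_{\max}(t)$ be the least and the greatest principal curvature occurring on $M_t$.

\begin{thm}\label{thm:mono}
Along \eqref{eq:BGL} with $M_0$ h-convex, $\kappa_{\min}$ is non-decreasing, $\kappa_{\max}$ is non-increasing, and $\kappa_{\min}(t)>1$ for $t>0$.
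\end{thm}

In \cite{HLW}, h-convexity is preserved by means of Andrews' tensor maximum principle \cite{And}. Its hypothesis is checked with an estimate for the second derivatives of $F=E_m/E_{m-1}$ taken from \cite{AW}, together with the Newton--MacLaurin inequalities. The upper curvature bound and the decay of the gradient need further maximum principle computations, which are written out there for the flow \eqref{eq:shift} below.

Our observation is that $F$ is an iterated arithmetic and harmonic mean, so that $1/|F-a|$ is concave in the variables $1/|\kappa_i-a|$ whether $a>0$ lies below all the $\kappa_i$ or above them. As a result, one short computation (Proposition \ref{prop:key}) gives both curvature bounds. It needs no formula for the second derivatives of $F$, no auxiliary function, and no previous estimate for $r$, its gradient or $F$. No decay computation is needed either, because $\cosh r$ solves a linear parabolic equation without a term of order zero.

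Several ingredients are borrowed. The description of $F$ by means is the recursion of Marcus and Lopes \cite{ML}; see also \cite{AMT}. The test vector in Lemma \ref{lem:extreme}, and the idea of combining it with inverse concavity, come from \cite{And}. Shifted forms of inverse concavity occur in work on non-collapsing \cite{AL,SZ}. The identity \eqref{eq:gap} has the same role here as in \cite{HLW}. Deducing exponential convergence of a flow from a Harnack inequality is classical; see for instance \cite{Cao}.

\subsection{The shifted flow}

Put $\tilde\kappa_i=\kappa_i-1$. The second flow in \cite{HLW} is
\begin{equation}\label{eq:shift}
\frac{\partial}{\partial t}X=\Big((\lambda'-u)\frac{E_{m-1}(\tilde\kappa)}{E_m(\tilde\kappa)}-u\Big)\nu .
\end{equation}
It is parabolic when $\tilde\kappa$ lies in $\Gamma_m^+=\{E_1>0,\dots,E_m>0\}$. The associated functional $\widetilde W_m=\sum_{j=0}^m(-1)^{m-j}\binom mjW_j$, introduced in \cite{ACW}, satisfies \eqref{eq:var} with $E_m(\tilde\kappa)$ in the integrand. Our argument covers this flow as well.

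\begin{thm}[\cite{HLW}]\label{thm:shift}
If $M_0$ is as in Theorem \ref{thm:main} and has $\tilde\kappa\in\Gamma_m^+$, then the conclusions of Theorem \ref{thm:main} hold for \eqref{eq:shift}, with $\widetilde W_m$ in place of $W_m$.
\end{thm}

Section \ref{sec:2} contains two lemmas and the standard facts that we quote, and Section \ref{sec:3} contains the evolution equation. Theorems \ref{thm:mono}, \ref{thm:main} and \ref{thm:shift} are proved in Sections \ref{sec:4}, \ref{sec:5} and \ref{sec:6} respectively. No result of \cite{BGL} or \cite{HLW} is used.

\section{Preliminaries}\label{sec:2}

\subsection{Elementary symmetric functions}

Throughout, $F=E_m/E_{m-1}$ and $G=1/F$. Symmetric functions are applied to a symmetric matrix $A$ through its eigenvalues, and a dot denotes the derivative with respect to $A$. The matrix $\dot E_m$ is positive definite when $A$ is, and
\begin{equation}\label{eq:newton}
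\dot E_m^{ij}A_{ij}=mE_m,\qquad \dot E_m^{ij}\delta_{ij}=mE_{m-1}.
\end{equation}

Let all $\kappa_i$ be positive, and let $\kappa|i\in\mathbb R^{n-1}$ be $\kappa$ with its $i$th entry removed. For $m\ge2$ and $\beta=(m-1)/n$, counting monomials gives
\[
E_m(\kappa)=\frac1n\sum_i\kappa_iE_{m-1}(\kappa|i),\qquad
E_{m-1}(\kappa)=(1-\beta)E_{m-1}(\kappa|i)+\beta\kappa_iE_{m-2}(\kappa|i),
\]
the latter for each $i$. Dividing, we obtain the Marcus--Lopes recursion
\[
F(\kappa)=\frac1n\sum_i\Big(\frac{1-\beta}{\kappa_i}+\frac{\beta}{(E_{m-1}/E_{m-2})(\kappa|i)}\Big)^{-1}.
\]
By induction on $m$, \emph{$F$ is obtained from $\kappa_1,\dots,\kappa_n$ by repeatedly taking weighted arithmetic and harmonic means}. In particular, on the positive cone $F$ is concave, has positive partial derivatives, and lies between $\min_i\kappa_i$ and $\max_i\kappa_i$.

\begin{lem}\label{lem:mean}
Let $A(s)$ be a smooth curve of positive definite symmetric matrices and let $a>0$. Fix a sign, and put $S=\pm(A-aI)$ and $\psi=\pm(1/a-G(A))$. Suppose that at $s=0$
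\begin{equation}\label{eq:jet}
S_{ss}(\xi,\xi)+4S_s(\xi,\zeta)+2S(\zeta,\zeta)\ge0\qquad\text{for all }\xi,\zeta\in\mathbb R^n.
\end{equation}
Then $\psi_{ss}+4c\psi_s+2c^2\psi\ge0$ at $s=0$, for every $c\in\mathbb R$.
\end{lem}

\begin{proof}
Taking $\xi=0$ gives $S(0)\ge0$. Adding a small positive multiple of $I$ to $S$ preserves the hypotheses, so by continuity we may assume $S(0)>0$. For small $s$ the eigenvalues of $A$ then lie in $J=(a,\infty)$ or in $J=(0,a)$, according to the sign. For $x\in J$ put
\[
\tau(x)=\frac1{|x-a|},\qquad\text{so that}\qquad \Big|\frac1a-\frac1x\Big|^{-1}=a^2\tau(x)\pm a .
\]
If $y$ is a weighted arithmetic mean of numbers $x_i\in J$, then $\tau(y)$ is a weighted harmonic mean of the $\tau(x_i)$. If $y$ is a weighted harmonic mean of the $x_i$, then $a^2\tau(y)\pm a$ is a weighted harmonic mean of the $a^2\tau(x_i)\pm a$. In both cases $\tau(y)$ is a non-decreasing concave function of the $\tau(x_i)$. These two properties survive composition, so $\tau(F(\kappa))$ is a symmetric, non-decreasing, concave function of $(\tau(\kappa_i))\in\tau(J)^n$.

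A concave symmetric function of the eigenvalues is a concave function of the matrix \cite{Dav}. Hence $1/\psi=a^2\tau(F(A))\pm a$ is a non-decreasing concave function of $S^{-1}$. Choosing $\zeta=-S^{-1}S_s\xi$ in \eqref{eq:jet} shows that at $s=0$
\[
(S^{-1})_{ss}=-S^{-1}\big(S_{ss}-2S_sS^{-1}S_s\big)S^{-1}\le0 .
\]
Therefore $(1/\psi)_{ss}\le0$, that is, $\psi_{ss}\ge2\psi_s^2/\psi$. It follows that $\psi_{ss}+4c\psi_s+2c^2\psi\ge2(\psi_s+c\psi)^2/\psi\ge0$.
\end{proof}

\subsection{Hypersurfaces in hyperbolic space}

Let $g$, $\nabla$, $h$ and $\W$ be the metric, connection, second fundamental form and Weingarten map of a hypersurface. We identify symmetric forms with endomorphisms by $g$. The field $V=\bar\nabla\lambda'$ is smooth on $\Hyp$ and satisfies $\bar\nabla V=\lambda'I$. With the Codazzi equation this gives the usual formulas (see \cite{GL})
\begin{equation}\label{eq:hess}
\begin{aligned}
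\nabla\lambda'&=V^\top, &\qquad \nabla^2\lambda'&=\lambda'I-u\W,\\
\nabla u&=\W V^\top, & \nabla^2u&=\nabla_{V^\top}\W+\lambda'\W-u\W^2 .
\end{aligned}
\end{equation}
We have $|u|\le\lambda<\lambda'$, and $|\nabla\lambda'|^2=\lambda^2-u^2$ gives
\begin{equation}\label{eq:gap}
2\lambda'(\lambda'-u)-|\nabla\lambda'|^2=(\lambda'-u)^2+1\ge1 .
\end{equation}

\begin{lem}\label{lem:extreme}
Let $k$ be the least (upper sign) or the greatest (lower sign) principal curvature occurring on an h-convex hypersurface, attained at a point $x$ in a unit direction $e$. Then $\langle(\nabla_\xi\W)e,e\rangle=0$ for all $\xi\in T_xM$. Moreover $S=\pm(\W-kI)$, written in a parallel orthonormal frame along the geodesic $\exp_x(se)$, satisfies \eqref{eq:jet}.
\end{lem}

\begin{proof}
We have $S\ge0$ everywhere and $Se=0$. Transport $e$ and $\zeta$ in parallel along $\exp_x(s\xi)$. The function $S(e+s\zeta,e+s\zeta)$ has a minimum at $s=0$, so $\nabla_\xi S(e,e)=0$ and
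\[
\nabla^2_{\xi,\xi}S(e,e)+4\nabla_\xi S(e,\zeta)+2S(\zeta,\zeta)\ge0 .
\]
By the Codazzi equation, $\nabla_\xi S(e,\zeta)=\nabla_eS(\xi,\zeta)$. By the Codazzi, Ricci and Gauss equations, together with $Se=0$,
\[
\nabla^2_{e,e}S(\xi,\xi)-\nabla^2_{\xi,\xi}S(e,e)=S\big(R(\xi,e)e,\xi\big)=\sum_i|\kappa_i-k|\,(k\kappa_i-1)\,\xi_i^2\ge0
\]
in a principal frame. This proves \eqref{eq:jet}.
\end{proof}

\subsection{Parametrization by radial graph}\label{sec:graph}

For $n\ge2$, a closed connected hypersurface with positive principal curvatures is embedded and bounds a convex body $\Omega$, by Hadamard's theorem in the Klein model. Suppose that $B_\rho(p)\subset\Omega\subset B_R(p)$. In polar coordinates about $p$, the boundary is the graph of a function $\varphi:\Sph\to[\rho,R]$. With $\sigma$ and $D$ the round metric and connection, and $v^2=1+|D\varphi|^2/\sinh^2\varphi$,
\[
g_{ij}=\sinh^2\!\varphi\,\sigma_{ij}+\varphi_i\varphi_j,\qquad
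h_{ij}=v^{-1}\big(-D_iD_j\varphi+\sinh\varphi\cosh\varphi\,\sigma_{ij}+2\coth\varphi\,\varphi_i\varphi_j\big).
\]
The support function $v^{-1}\sinh\varphi$ is the hyperbolic sine of the distance from $p$ to the tangent hyperplane, so it is at least $\sinh\rho$. Thus $\|\varphi\|_{C^2}$ is bounded in terms of $\rho$, $R$ and the greatest principal curvature.

A flow $\partial_tX=\eta\nu$ becomes the scalar equation $\partial_t\varphi=v\eta$. For \eqref{eq:BGL} the right side is elliptic and convex in $D^2\varphi$ where $\W>0$, since $G$ is decreasing and convex there. We use the following standard facts about smooth parabolic equations $\partial_t\varphi=Q(D^2\varphi,D\varphi,\varphi,\theta)$ on $\Sph$.

\begin{itemize}
\item[(P1)] Smooth data at which $Q$ is elliptic have a unique smooth solution for a short time. If a sequence of data converges smoothly to such data, the solutions eventually exist on a common interval and converge there in $C^2$ \cite[Chapter 8]{Lun}.
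\item[(P2)] Let $Q$ be elliptic and convex in $D^2\varphi$, and let its arguments stay in a compact subset of its domain during $[t_0-\delta,t_0]$. Then each derivative of $\varphi$ at time $t_0$ is bounded in terms of $Q$, that set and $\delta$. These are the Krylov and Schauder estimates \cite{Kry}.
\item[(P3)] Let $w\ge0$ solve $\partial_tw=a^{ij}D_iD_jw+b^iD_iw$ on $\Sph\times[t,t+2]$, where $\Lambda^{-1}I\le(a^{ij})\le\Lambda I$ and $|b|\le\Lambda$. Then $\max w(\cdot,t+1)\le C(n,\Lambda)\min w(\cdot,t+2)$. This is the Harnack inequality \cite{KS}.
\end{itemize}

\section{Evolution equations}\label{sec:3}

Under any normal variation $\partial_tX=\eta\nu$ in $\Hyp$, the Weingarten map satisfies (see \cite[\S2.3]{Ger})
\[
\partial_t\W=-L\eta,\qquad\text{where}\quad L\eta=\nabla^2\eta+\eta(\W^2-I).
\]
By \eqref{eq:hess},
\begin{equation}\label{eq:L}
L\lambda'=\W(\lambda'\W-uI),\qquad Lu=\nabla_{V^\top}\W+\lambda'\W-uI .
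\end{equation}
The speed of \eqref{eq:BGL} is $\eta=\lambda'G-u$, so the product rule gives
\begin{equation}\label{eq:evol}
\partial_t\W=-\lambda'\nabla^2G-\nabla\lambda'\otimes\nabla G-\nabla G\otimes\nabla\lambda'+\nabla_{V^\top}\W+(I-G\W)(\lambda'\W-uI).
\end{equation}
By \eqref{eq:newton} and \eqref{eq:hess}, the speed can also be written as
\begin{equation}\label{eq:speed}
\eta=\frac{1}{mE_m}\dot E_m^{ij}\nabla_i\nabla_j\lambda' .
\end{equation}
The Newton tensor $\dot E_m$ of a Codazzi tensor is divergence free. Hence \eqref{eq:var} and \eqref{eq:speed} show that $W_m(\Omega_t)$ is constant.

\section{Preserving h-convexity and the curvature estimate}\label{sec:4}

\begin{prop}\label{prop:key}
Suppose that a solution of \eqref{eq:BGL} is h-convex at time $t$. Let $k$, $x$, $e$ and the sign be as in Lemma \ref{lem:extreme}, and put $\psi=\pm(1/k-G)$. Then at $(x,t)$
\begin{equation}\label{eq:key}
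\pm\langle(\partial_t\W)e,e\rangle\ \ge\ \frac{\psi}{2\lambda'}\ \ge\ 0 .
\end{equation}
\end{prop}

\begin{proof}
Since $F$ lies between the extreme principal curvatures, $\psi\ge0$. By Lemma \ref{lem:extreme}, the term $\nabla_{V^\top}\W$ in \eqref{eq:evol} does not contribute, and Lemma \ref{lem:mean} applies with $a=k$ and $c=\nabla_e\lambda'/(2\lambda')$. Thus
\begin{align*}
\pm\langle(\partial_t\W)e,e\rangle
&=\lambda'\nabla^2_{e,e}\psi+2\nabla_e\lambda'\,\nabla_e\psi+k(\lambda'k-u)\psi\\
&\ge\Big(k(\lambda'k-u)-\frac{(\nabla_e\lambda')^2}{2\lambda'}\Big)\psi .
\end{align*}
As $k\ge1$, we have $k(\lambda'k-u)\ge\lambda'-u$, and \eqref{eq:gap} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mono}]
\emph{Step 1: monotonicity.} The functions $\kappa_{\min}$ and $\kappa_{\max}$ are the extrema of $h(\xi,\xi)/g(\xi,\xi)$ over the compact space of tangent directions. At a unit principal direction $e$, this quotient has time derivative $\langle(\partial_t\W)e,e\rangle$. So both functions are locally Lipschitz, and wherever they are differentiable their derivatives have the signs given by \eqref{eq:key}. They are therefore monotone, as asserted, on every time interval on which $M_t$ is h-convex. In particular a strictly h-convex solution stays strictly h-convex, and the theorem holds for such initial data.

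\emph{Step 2: approximation.} Let $M_0$ be h-convex, and consider a normal variation of $M_0$ with initial speed $-u$. By \eqref{eq:L} and Lemma \ref{lem:extreme}, the quotient $h(\xi,\xi)/g(\xi,\xi)$ has derivative $\lambda'-u>0$ wherever it equals $1$. By compactness, the varied hypersurfaces are strictly h-convex for small positive values of the parameter. Step 1 applies to their flows, so by (P1) $M_t$ is h-convex on some interval $[0,t_1]$ with $t_1>0$.

\emph{Step 3: strictness.} Suppose that $\kappa_{\min}(t_0)=1$ for some $t_0\in(0,t_1]$, attained at $(x,e)$. Then $\langle(\partial_t\W)e,e\rangle\le0$, so by \eqref{eq:key} the non-negative function $\psi=1-G$ vanishes at $(x,t_0)$. On $M\times[0,t_1]$ we have $0\le\kappa_i-1\le C\psi$, because $F$ has positive partial derivatives. Hence $|I-G\W|\le C\psi$, and contracting \eqref{eq:evol} with $G^2\dot F$ gives
\[
\partial_t\psi\ge G^2\dot F^{ij}\big(\lambda'\nabla_i\nabla_j\psi+2\nabla_i\lambda'\nabla_j\psi\big)+\langle V,\nabla\psi\rangle-C\psi .
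\]
The strong maximum principle yields $\psi\equiv0$, and so $\W\equiv I$, on $M_{t_0}$. Then $\nabla^2\lambda'=(\lambda'-u)I>0$, which is impossible at a maximum of $\lambda'$. Thus $M_t$ is strictly h-convex for $t\in(0,t_1]$, and Step 1 covers all later times.
\end{proof}

\section{Long time existence and convergence}\label{sec:5}

We now prove Theorem \ref{thm:main}. By (P1) there is a unique solution on a maximal interval $[0,T)$. By Theorem \ref{thm:mono} it is strictly h-convex for $t>0$ and satisfies
\begin{equation}\label{eq:bounds}
1\le\kappa_i\le\kappa_{\max}(0).
\end{equation}

\subsection{Long time existence}

Every geodesic sphere moves rigidly under the flow. To see this, let $z$ be a unit vector at a point $p$. Along the geodesic $\exp_p(sz)$, the function $y=\lambda'$ solves $y_{ss}=y$. At $s=\rho$, its derivative $y_s$ is the support function $u$ of $\partial B_\rho(p)$. Solving back to $s=0$ gives
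\begin{equation}\label{eq:sphere}
\lambda'\sinh\rho-u\cosh\rho=-\langle V(p),z\rangle\qquad\text{at }\exp_p(\rho z).
\end{equation}
On this sphere the speed in \eqref{eq:BGL} is $\lambda'\tanh\rho-u$, while moving the centre produces the normal speed $\langle dp/dt,z\rangle$. So $\partial B_\rho(p(t))$ is a solution, up to reparametrization, when $dp/dt=-V(p)/\cosh\rho$. The centre $p(t)$ has bounded speed and tends to $o$, and spheres about $o$ are stationary.

Choose balls with $B_\rho(p(0))\Subset\operatorname{int}\Omega_0\Subset B_R(o)$. The comparison principle gives
\begin{equation}\label{eq:balls}
B_\rho(p(t))\subset\Omega_t\subset B_R(o),\qquad 0\le t<T .
\end{equation}
Hence there is $\delta\in(0,T)$ such that $B_{\rho/2}(p(t_0))\subset\Omega_t\subset B_{2R}(p(t_0))$ whenever $\delta\le t_0<T$ and $t\in[t_0-\delta,t_0]$. By \eqref{eq:bounds} and \S\ref{sec:graph}, the radial function about $p(t_0)$ is uniformly bounded in $C^2$ on this interval. Then (P2) bounds all its derivatives at time $t_0$, independently of $t_0$. If $T$ were finite, the solution would extend smoothly to $t=T$, and beyond by (P1). Therefore $T=\infty$.

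\subsection{Exponential convergence}

For large $t$, \eqref{eq:balls} gives $B_{\rho/2}(o)\subset\Omega_t\subset B_R(o)$. So $M_t$ is the graph of a function $\varphi$ about $o$ itself, and as above all derivatives of $\varphi$ are uniformly bounded. The function $w=\cosh\varphi$ is $\lambda'$ in this parametrization, so \eqref{eq:speed} gives
\[
\partial_tw=\lambda v\eta=\frac{\lambda v}{mE_m}\dot E_m^{ij}\nabla_i\nabla_jw=a^{ij}D_iD_jw+b^iD_iw .
\]
Here $(a^{ij})$ is bounded and uniformly positive by \eqref{eq:bounds}. The coefficient $b$ comes from the difference of the connections $\nabla$ and $D$, and is bounded.

By the maximum principle, $w_+(t)=\max w(\cdot,t)$ is non-increasing and $w_-(t)=\min w(\cdot,t)$ is non-decreasing. Put $\omega=w_+-w_-$, and apply (P3) to $w-w_-(t)$ on $[t,t+2]$:
\[
\omega(t+2)\le w_+(t+1)-w_-(t)\le C\big(w_-(t+2)-w_-(t)\big)\le C\big(\omega(t)-\omega(t+2)\big).
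\]
Thus $\omega(t+2)\le\frac{C}{C+1}\,\omega(t)$, and $\varphi$ converges uniformly and exponentially to a constant $r_\infty>0$. Interpolation with the derivative bounds gives exponential convergence in every $C^j$.

Finally, $W_m(B_{r_\infty})=W_m(\Omega_0)$ because $W_m(\Omega_t)$ is constant. This determines $r_\infty$, since $r\mapsto W_m(B_r)$ is strictly increasing by \eqref{eq:var}. Theorem \ref{thm:main} is proved. \qed

\section{The shifted flow}\label{sec:6}

\begin{proof}[Proof of Theorem \ref{thm:shift}]
Put $A=\W-I$ and $f=\lambda'-u>0$, and evaluate $G$ and $E_m$ at $A$. The speed is now $\eta=fG-u$. By \eqref{eq:L} we have $Lf=A(\lambda'\W-uI)-\nabla_{V^\top}\W$, so
\[
\partial_t\W=-f\nabla^2G-\nabla f\otimes\nabla G-\nabla G\otimes\nabla f+(1+G)\nabla_{V^\top}\W+(I-GA)(\lambda'\W-uI).
\]
Let $M_t$ be h-convex, take $k$, $x$, $e$ as in Lemma \ref{lem:extreme}, and put $a=k-1$. Then $\nabla_ef=-a\nabla_e\lambda'$ and $\lambda'k-u=a\lambda'+f$.

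If $M_t$ is strictly h-convex, put $\psi=\pm(1/a-G)\ge0$. Lemma \ref{lem:mean} with $c=\nabla_ef/(2f)$, followed by \eqref{eq:gap}, gives
\[
\pm\langle(\partial_t\W)e,e\rangle\ge\Big(a(a\lambda'+f)-\frac{a^2(\nabla_e\lambda')^2}{2f}\Big)\psi\ge af\psi\ge0 .
\]
As in Step 1 of Section \ref{sec:4}, $\kappa_{\min}$ is non-decreasing and $\kappa_{\max}$ is non-increasing along strictly h-convex solutions. As in Step 2, the solution starting at $M_0$ is then h-convex, with $\tilde\kappa\in\Gamma_m^+$, on some interval $[0,t_1]$.

Suppose that $k=\kappa_{\min}(t_0)=1$ for some $t_0\in(0,t_1]$. Apply Lemma \ref{lem:mean} to $A+\varepsilon I$, with $\varepsilon$ in place of $a$ and with $c=0$. Letting $\varepsilon\downarrow0$ gives $\nabla^2_{e,e}G\le0$. Since $\nabla_ef=0$, we obtain $\langle(\partial_t\W)e,e\rangle\ge f>0$, which contradicts h-convexity before $t_0$. Hence $M_t$ is strictly h-convex for all $t>0$, and $\tilde\kappa$ stays in a compact subset of the positive cone for $t\ge t_1$.

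It remains to check the other facts used in Section \ref{sec:5}. By \eqref{eq:sphere}, the speed on $\partial B_\rho(p)$ is $-e^\rho\langle V(p),z\rangle$, so spheres again move rigidly, now with $dp/dt=-e^\rho V(p)$. The factor $f$ involves no second derivatives and lies in $[e^{-R},e^R]$ inside $B_R(o)$, so the graph equation is again convex and uniformly parabolic. Finally $\nabla^2\lambda'=fI-uA$, so \eqref{eq:speed} holds with $E_m=E_m(A)$; as $A$ is a Codazzi tensor, $\widetilde W_m(\Omega_t)$ is constant. The argument of Section \ref{sec:5}, started at time $t_1$, now proves the theorem.
\end{proof}

\end{document}
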